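\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=29mm]{geometry}
\usepackage{mathtools,amssymb,mathrsfs}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\newcommand{\sD}{\mathscr D}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\M}{\mathsf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\kk}{\mathbf k}
\newcommand{\dA}{\,\mathrm{dA}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
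\renewcommand{\Im}{\operatorname{Im}}

\title[Optimal Remainders for Bergman Polynomials]{Optimal Remainders in the Asymptotics of Weighted Bergman Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the order of the remainder in the large-degree expansion of weighted Bergman polynomials when the weight has smoothness $s$ and the boundary has smoothness $1+\sigma$, for arbitrary $s,\sigma>0$. The relative error is $\cO(N^{-s}\log N+N^{-\sigma})$ on the closed exterior, and $\cO(N^{-s}+N^{-2\sigma})$ at positive distance from the domain. None of the four terms can be improved.

For $s=\sigma$, this removes a factor $N^{1/2}$ from a recent theorem of H\"ubner and gives the optimal constant for the zero-free boundary layer. For the constant weight, it removes the logarithm and the restriction $\sigma>1/2$ from Suetin's theorem, and the resulting rate characterizes the smoothness of the boundary.
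\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Consider a bounded Jordan domain $\sD\subset\mathbb C$ and a bounded measurable function $\omega\ge0$ on $\sD$ with positive integral. With $\mathrm{dA}=\mathrm dx\,\mathrm dy/\pi$, put
\[
\langle f,g\rangle=\int_{\sD}f\bar g\,\omega\dA,\qquad \|f\|=\langle f,f\rangle^{1/2}.
\]
Orthonormalizing $1,z,z^2,\dots$ gives the \emph{weighted Bergman polynomials} $P_N$, which we take with positive leading coefficients. Let $\phi$ map $\sD^e=\mathbb C\setminus\overline{\sD}$ conformally onto $\D^e=\{|w|>1\}$, with $\phi(\infty)=\infty$ and $\phi'(\infty)>0$.

On the unweighted disk one has $P_N(z)=\sqrt{N+1}\,z^N$. In general, define $\cR_N$ by
\begin{equation}\label{eq:carleman}
P_N=\sqrt{N+1}\,\phi'\phi^N(1+\cR_N).
\end{equation}
Carleman \cite{Car} proved that $\cR_N$ is exponentially small on $\sD^c=\mathbb C\setminus\sD$ if $\omega\equiv1$ and $\partial\sD$ is real-analytic. A non-constant weight contributes correction terms in powers of $1/N$, and finite smoothness limits the accuracy that these terms can reach. We determine this limit, with the smoothness of the weight and that of the boundary as independent parameters.

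\subsection{Historical Background}
For real-analytic boundaries and positive weights of class $C^{0,\alpha}$, Suetin \cite{Sue} found the leading term away from $\overline{\sD}$, with relative error $\cO((\log N/N)^{\alpha/2})$. When the weight is real-analytic as well, Hedenmalm and Wennman \cite{HW} obtained an expansion to all orders.

More is known for $\omega\equiv1$. Suppose that $\partial\sD$ is of class $C^{\varkappa+1,\alpha}$ with $0<\alpha<1$, and write $\sigma=\varkappa+\alpha$. Suetin \cite[Thm.~1.2]{Sue} showed that $\cR_N=\cO(N^{-\sigma}\log N)$ on $\sD^c$, provided that $\sigma>1/2$. Beckermann and Stylianopoulos \cite[Thm.~1.1]{BS} used the Grunsky matrix to get $\cR_N=\cO(N^{-2\sigma})$ on compact subsets of the exterior.

H\"ubner \cite{Hub} recently allowed finite smoothness of both data. For a $C^{\varkappa+1,\alpha}$ boundary and a $C^{\varkappa,\alpha}$ weight, he proved an expansion with $\varkappa+1$ terms. For every $\epsilon>0$, its relative error is
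\begin{equation}\label{eq:hubner}
\cO(N^{-\sigma+\epsilon})\ \text{ away from }\overline{\sD},\qquad \cO(N^{1/2-\sigma+\epsilon})\ \text{ on }\sD^c.
\end{equation}
In particular, that result gives asymptotics on the boundary only if $\sigma>1/2$.

\subsection{Main Results}
For $s=\varkappa+\alpha$ with $\varkappa\in\mathbb Z_{\ge0}$ and $0<\alpha\le1$, we write $\cC^s=C^{\varkappa,\alpha}$. The H\"older--Zygmund space of order $r>0$ on the unit circle $\T$ is denoted by $\Lambda^r$. It equals $\cC^r(\T)$ when $r$ is not an integer and contains it otherwise. The subspace $\Lambda^r_-$ consists of the functions without positive frequencies, which we extend holomorphically to $\D^e\cup\{\infty\}$. A Jordan curve is \emph{of class $\Lambda^{1+\sigma}$} if it has a parametrization in $\Lambda^{1+\sigma}$ with non-vanishing derivative.

Given $s,\sigma>0$, our hypothesis is the following.
\begin{itemize}
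\item[(H)] The curve $\partial\sD$ is of class $\Lambda^{1+\sigma}$. Near $\partial\sD$, the weight $\omega$ agrees with a positive $\cC^s$ function defined on a neighborhood of $\partial\sD$.
\end{itemize}
We set
\[
\gamma=\min\{s,\sigma\},\qquad \rho=\min\{s,2\sigma\},\qquad \eps_N=N^{-s}\log N+N^{-\sigma}.
\]

\begin{maintheorem}\label{thm:A}
Assume \textup{(H)}. There are functions $\nu_j$, $0\le j<\rho$, holomorphic on $\D^e\cup\{\infty\}$ and real at infinity, with $\nu_j\in\Lambda_-^{\gamma-j}$ for $j<\gamma$, such that
\begin{equation}\label{eq:A1}
P_N=\sqrt{N+1}\,\phi'\phi^N\exp\Bigl(\sum_{0\le j<\gamma}N^{-j}\nu_j\circ\phi\Bigr)\Bigl(1+\cO\bigl(N^{-s}\log N+N^{-\sigma}\bigr)\Bigr)
\end{equation}
uniformly on $\sD^c$, and
\begin{equation}\label{eq:A2}
P_N=\sqrt{N+1}\,\phi'\phi^N\exp\Bigl(\sum_{0\le j<\rho}N^{-j}\nu_j\circ\phi\Bigr)\Bigl(1+\cO\bigl(N^{-s}+N^{-2\sigma}\bigr)\Bigr)
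\end{equation}
uniformly on every closed set disjoint from $\overline{\sD}$.
\end{maintheorem}

The setting of \cite{Hub} is the case $s=\sigma\notin\mathbb Z$. There the coefficients agree with those of \cite{Hub}, by uniqueness of asymptotic expansions, and the errors \eqref{eq:hubner} become $\cO(N^{-\sigma})$ and $\cO(N^{-\sigma}\log N)$. Moreover, \eqref{eq:A2} reaches the accuracy $N^{-s}$ as soon as $\sigma\ge s/2$.

To enter the domain we use Fourier truncations, as in \cite{Hub}, but ours are smooth and have degree proportional to $N$. Fix an even function $\chi\in C_c^\infty(-1,1)$ that equals $1$ on $[-\frac12,\frac12]$. Given $\eta>0$, put
\begin{equation}\label{eq:trunc}
f_N(w)=\sum_{k\in\mathbb Z}\chi(k/L)\hat f(k)w^k,\qquad L=\eta N.
\end{equation}
Let $\nu_{j,N}$ be the truncation of $\nu_j$, and let $\phi_N$ be the inverse of the truncation of $\phi^{-1}$.

\begin{maintheorem}\label{thm:B}
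Assume \textup{(H)}, fix $R>0$, and let $\eta>0$ be sufficiently small. Then
\[
P_N=\sqrt{N+1}\,\phi_N'\phi_N^N\exp\Bigl(\sum_{0\le j<\gamma}N^{-j}\nu_{j,N}\circ\phi_N\Bigr)\bigl(1+\cO(N^R\eps_N)\bigr)
\]
uniformly on
\[
\Omega_{N,R}=\Bigl\{z:\dist(z,\sD^c)\le\frac{R\log N}{\|\phi'\|_{L^\infty(\partial\sD)}N}\Bigr\}.
\]
\end{maintheorem}

\begin{maincorollary}\label{cor:C}
Assume \textup{(H)}. For large $N$ all zeros of $P_N$ lie in $\sD$, and their distance $d_N$ from $\sD^c$ satisfies
\[
\liminf_{N\to\infty}\frac{Nd_N}{\log N}\ge\frac{\min\{s,\sigma\}}{\|\phi'\|_{L^\infty(\partial\sD)}}.
\]
\end{maincorollary}

The corresponding bound in \cite{Hub} has numerator $s-\frac12$ and requires $s=\sigma>\frac12$. Our last theorem shows that all four error terms in Theorem~\ref{thm:A} are optimal, and that the constant in Corollary~\ref{cor:C} is optimal when $s\le\sigma$. In its examples the $\nu_j$ vanish, so the remainder is the function $\cR_N$ of \eqref{eq:carleman}.

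\begin{maintheorem}\label{thm:D}
Let $s,\sigma>0$.
\begin{enumerate}
\item[(a)] The unit disk with the weight $\omega(z)=1+(1-|z|^2)^s(2+\arg(1-z))$ satisfies \textup{(H)}, all $\nu_j$ vanish, and
\[
|\cR_N(1)|\asymp N^{-s}\log N,\qquad|\cR_N(\infty)|\asymp N^{-s},\qquad Nd_N/\log N\to s.
\]
\item[(b)] If \textup{(H)} holds and $\omega\equiv1$, then all $\nu_j$ vanish. For a suitable boundary of class $\Lambda^{1+\sigma}$,
\[
\|\cR_N\|_{L^\infty(\partial\sD)}\asymp N^{-\sigma},\qquad\cR_N(\infty)\asymp N^{-2\sigma}.
\]
\item[(c)] Let $\omega\equiv1$ and let $\partial\sD$ be of class $\Lambda^{1+\sigma_0}$ for some $\sigma_0>0$. Then $\|\cR_N\|_{L^\infty(\partial\sD)}=\cO(N^{-\sigma})$ if and only if $\partial\sD$ is of class $\Lambda^{1+\sigma}$.
\end{enumerate}
\end{maintheorem}

\subsection{Related Work}
The case $\omega\equiv1$, $\sigma\notin\mathbb Z$ of \eqref{eq:A2} is the result of \cite{BS} quoted above. Domains with corners fall outside (H); for these, see \cite{Sty,BS,MW}. Finer asymptotics for special weights on the disk are given in \cite{MD}, and exponentially varying weights are treated in \cite{HWActa}.

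\subsection{Proof Idea and Outline}
From \cite{Hub} we take the idea of working in the coordinate of a truncated conformal map. We also follow \cite{Hub,Sue} in passing from model functions to their Faber polynomials. The models themselves solve a version of the Riemann--Hilbert hierarchy of \cite{HW}, where reproducing kernels with an exterior pole are also studied. The required approximation estimates are collected in Section~\ref{sec:approx}.

The factor $N^{1/2}$ in \eqref{eq:hubner} comes from deducing a uniform bound from an $L^2$ bound. We avoid it by measuring the defect of orthogonality against the $L^1(\partial\sD)$ norm of the test polynomial. Section~\ref{sec:reproducing} turns such information into pointwise asymptotics. It does so by comparing the inner product with that of the disk up to a weakly singular kernel, in the spirit of Kerzman and Stein \cite{KS}.

In Section~\ref{sec:models} we compute the defect. To first order, the roughness of the boundary enters through one holomorphic function $h$ that has only high frequencies. On the boundary, $h$ produces a Fej\'er mean, which explains why $N^{-\sigma}$ carries no logarithm. Away from the boundary, we use a variational identity with quadratic error, together with the fact that the circular means in it are twice as smooth as their holomorphic factors. The main results are proved in Section~\ref{sec:proofs}.

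\subsection{Notation and Conventions}
Throughout, $n=N+1$ is large and $x_+=\max\{x,0\}$. Constants in $\cO$, $\lesssim$ and $\asymp$ depend neither on $N$ nor on the polynomials being tested. We write $\Pol_N$ for the polynomials of degree at most $N$, and $\langle\cdot,\cdot\rangle_\D$ and $\|\cdot\|_\D$ for the inner product and norm of the unweighted Bergman space $A^2(\D)$. For $p\in\Pol_N$, set
\[
[p]=n^{-1/2}\int_{\partial\sD}|p(z)|\,|\mathrm dz|.
\]
We use the coordinates $w=e^{-t+i\theta}$, the operators $D=w\partial_w$ and $\bar D=\bar w\partial_{\bar w}$, and the means $\M_t[f]=\frac1{2\pi}\int_0^{2\pi}f(e^{-t+i\theta})\dd\theta$. Angular derivatives have mean zero, so
\begin{equation}\label{eq:means}
\tfrac{\mathrm d}{\mathrm dt}\M_t[f]=-2\M_t[Df]=-2\M_t[\bar Df].
\end{equation}
Finally, $\bP$ is the Riesz projection onto the non-positive frequencies.

\section{Approximation of the Domain and the Weight}\label{sec:approx}

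\subsection{Parameters and Fourier Approximation}
We assume (H) from now on. If $s>2\sigma+\frac12$, then lowering $s$ to this value changes neither $\gamma$, $\rho$ nor the order of $\eps_N$. We may therefore assume $s\le2\sigma+\frac12$. Fix a non-integer $\sigma'$ with $\max\{1,\sigma+\frac34\}<\sigma'<\sigma+1$, and put
\[
\tau=\min\{s,\sigma'\},\qquad J=\lceil\tau\rceil-1,\qquad K=\lfloor s\rfloor+1,\qquad\beta=\tfrac14\min\{s,\sigma,1\}.
\]
Here $\tau$ is the smoothness of the weight in the conformal coordinate. We have
\begin{equation}\label{eq:params}
\tau\ge\gamma,\qquad2\tau>s,\qquad2\sigma'>s+1,\qquad N^{-\tau}\log N\lesssim\eps_N.
\end{equation}
Let $A=4(s+2\sigma+2)+R$, with $R$ as in Theorem~\ref{thm:B}, and let $\delta_N=A\log N/N$. We take $\eta$ in \eqref{eq:trunc} so small that
\begin{equation}\label{eq:eta}
(2K+2)\eta\le\tfrac12,\qquad3A\eta\le\beta/4.
\end{equation}

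We recall some classical facts; see \cite{Zyg}. The space $\Lambda^r$ is a Banach algebra on which $\bP$ is bounded and the truncations \eqref{eq:trunc} are uniformly bounded. Differentiation maps $\Lambda^{r+1}$ into $\Lambda^r$. For $f\in\Lambda_-^r$, the inequalities of Jackson and Bernstein and the maximum principle give
\begin{equation}\label{eq:jackson}
\begin{aligned}
|D^k(f-f_N)|&\lesssim N^{k-r}&&(k<r,\ t\le0),\\
|D^kf_N|&\lesssim N^{(k-r)_+}e^{Lt_+}&&(k\ne r,\ t\in\mathbb R).
\end{aligned}
\end{equation}
For $k=r$ the second bound holds with an extra factor $\log N$. When multiplying such bounds we use $(x-r)_++(y-r)_+\le(x+y-r)_+$ for $x,y\ge0$.

If $f\in\Lambda^\beta_-$, then $|Df_N|\lesssim N^{1-3\beta/4}$ for $t\le3\delta_N$, by \eqref{eq:eta}. Hence
\begin{equation}\label{eq:inside}
f_N(e^{-t}\zeta)=f(\zeta)+\cO(N^{-\beta/2}),\qquad\zeta\in\T,\quad0\le t\le3\delta_N.
\end{equation}
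Jackson's theorem also shows that
\begin{equation}\label{eq:highfreq}
|\M_0[fg]|\lesssim N^{-r}\|f\|_\infty\|g\|_{\Lambda^r}\qquad\text{if }\hat f(k)=0\text{ for }|k|\le L/2.
\end{equation}

\subsection{The Truncated Conformal Map}
Write $\psi=\phi^{-1}$. By the Kellogg--Warschawski theorem \cite[Thms.~3.5, 3.6]{Pom}, $\psi$ is of class $\cC^{\sigma'}$ up to $\T$, its derivative has no zeros in $|w|\ge1$, and conformal maps of $\D$ onto $\sD$ are bi-Lipschitz.

Moreover, $\psi|_\T\in\Lambda^{1+\sigma}$. For non-integer $\sigma$ this is the same theorem. For integer $\sigma$, note that $\arg(iw\psi')$ is the tangent angle of a $\Lambda^{1+\sigma}$ parametrization, composed with a $\cC^{\sigma'}$ diffeomorphism of $\T$. Such a composition preserves $\Lambda^\sigma$, since $\sigma'>\sigma$. Thus $\Im\log\psi'\in\Lambda^\sigma$, and the boundedness of $\bP$ gives $\psi'\in\Lambda^\sigma$.

Fix a $\cC^{1+\beta}$ extension $\Psi$ of $\psi$ across $\T$. Choose $r_0<1$ so that $\Psi$ is bi-Lipschitz on $|w|\ge r_0$, and so that $\omega$ is H\"older continuous and bounded below on the collar $\Psi(\{r_0\le|w|<1\})\subset\sD$.

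\begin{lemma}\label{lem:conformal}
The maps $\psi_N$ are uniformly bi-Lipschitz on $\{t\le3\delta_N\}$, and their inverses satisfy $|\phi_N'|\le\|\phi'\|_{L^\infty(\partial\sD)}+\cO(N^{-\beta/2})$. The domain of $\phi_N$ contains $\sD^c$, and
\[
\phi_N(\psi(w))=we^{h(w)},\qquad h(w)=\sum_{l>L/2}h_lw^{-l},\qquad|w|\ge1,
\]
where $h$ depends on $N$. On $\T$ we have
\begin{equation}\label{eq:h}
|h|\lesssim N^{-1-\sigma},\qquad|Dh|\lesssim N^{-\sigma},\qquad\psi-\psi_N=w\psi'h+\cO(N^{-1-2\sigma}).
\end{equation}
\end{lemma}

\begin{proof}
Truncation preserves the linear term of $\psi$, and the rest of $\psi$ lies in $\Lambda_-^{1+\sigma}$. By \eqref{eq:jackson} and \eqref{eq:inside}, the gradient of $\psi_N-\Psi$ is $\cO(N^{-\beta/2})$ on $\{t\le3\delta_N\}$. Any two points of this set are joined within it by a path of length comparable to their distance, so $\psi_N$ is uniformly bi-Lipschitz there. The bound for $\phi_N'$ follows as well, since $|\psi'|$ attains its minimum on $\T$.

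For $|w|\ge1$ we have $|\psi(w)-\psi_N(w)|\lesssim N^{-1-\sigma}$. Koebe's quarter theorem then shows that $\psi(w)$ is in the range of $\psi_N$ and that
\[
|\phi_N(\psi(w))-w|\lesssim|\psi(w)-\psi_N(w)|.
\]
This defines $h$ and gives both its size and its order of vanishing at infinity. Now $\psi(w)=\psi_N(we^h)$, and differentiation yields $e^h(1+Dh)=\psi'(w)/\psi_N'(we^h)$. The other two estimates follow from these identities, because $|\psi'-\psi_N'|\lesssim N^{-\sigma}$ on $\T$ and $|\psi_N''|\lesssim N$ for $|t|\le1/N$.
\end{proof}

\subsection{The Mollified Weight}
Near $\partial\sD$, let $\omega$ also denote the extension in (H). Let $\omega_N$ be its convolution at scale $1/N$ with a real, smooth, compactly supported kernel of integral one whose moments of orders $1,\dots,K$ vanish. Near $\partial\sD$ we then have
\begin{equation}\label{eq:omega}
|\nabla^k(\omega_N-\omega)|\lesssim N^{k-s}\quad(k<s),\qquad|\nabla^k\omega_N|\lesssim N^{(k-s)_+}\quad(k\ge0).
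\end{equation}
Put $W=\omega\circ\psi$ and $W_N=\omega_N\circ\psi_N$; thus $W_N$ is not a Fourier truncation. The function $W$ is of class $\cC^\tau$ on a closed annulus with inner boundary $\T$, and its derivatives on $\T$ are taken from the outside.

\begin{lemma}\label{lem:weight}
For each $l\ge0$ and $-1/N\le t\le\delta_N$, we have $|D^lW_N|\lesssim N^{(l-\tau)_+}e^{lLt_+}$. If $l<\tau$, then $|D^l(W_N-W)|\lesssim N^{l-\tau}$ on $\T$.
\end{lemma}

\begin{proof}
The function $D^lW_N$ is a linear combination of products
\[
(\partial^\mu\omega_N)(\psi_N)\,D^{k_1}\psi_N\cdots D^{k_\mu}\psi_N,\qquad k_i\ge1,\quad k_1+\dots+k_\mu=l.
\]
Such a product is bounded by $e^{lLt_+}$ times $N$ to the power $(\mu-s)_++\sum(k_i-\sigma')_+$. This power is at most $l-s$ if $\mu>s$, because $\sigma'>1$. It is at most $(l-\sigma')_+$ if $\mu\le s$. This proves the first bound.

For $l<\tau$ all factors are bounded on $\T$. Replacing $D^{k_i}\psi_N$ by $D^{k_i}\psi$ costs $\cO(N^{k_i-\sigma'})$. Replacing the first factor by $(\partial^\mu\omega)(\psi)$ costs $\cO(N^{\mu-s}+N^{-\sigma'\min\{1,s-\mu\}})$. Each of these is $\cO(N^{l-\tau})$.
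\end{proof}

We denote by $S$ the Szeg\H{o} function of $W$. It is determined by
\[
S,\,1/S\in\Lambda^\tau_-,\qquad S(\infty)>0,\qquad|S|^2W=1\ \text{ on }\T.
\]

\section{From Quasi-Orthogonality to Pointwise Estimates}\label{sec:reproducing}

\subsection{A Weighted Faber Operator}
Write $v^*=1/\bar v$. For a polynomial $f$, define
\begin{align*}
Tf(z)&=\int_\D f(v)S(v^*)\frac{(v^*)^2\psi'(v^*)}{(\psi(v^*)-z)^2}\dA(v),&&z\in\sD,\\
\cI f(w)&=\int_\D\frac{|f(v)|}{|1-w\bar v|^{2-\beta}}\dA(v),&&w\in\overline\D.
\end{align*}
We will use the standard estimates \cite[Thm.~1.7]{HKZ}
\begin{equation}\label{eq:FR}
\int_\T\frac{|\mathrm d\zeta|}{|1-w\bar\zeta|^{2-\beta}}\lesssim(1-|w|)^{\beta-1},\qquad
\int_\D\frac{(1-|v|)^{-1/2}}{|1-w\bar v|^{2-\beta}}\dA(v)\lesssim(1-|w|)^{\beta-1/2}.
\end{equation}

\begin{lemma}\label{lem:T}
The operator $T$ maps each $\Pol_N$ bijectively onto itself, and $\|f\|_\D\lesssim\|Tf\|$. With $\hat w=w/|w|$, all polynomials $f,g$ satisfy
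\begin{gather}
Tf(\Psi(w))=\frac{S(\hat w)}{\psi'(\hat w)}f(w)+\cO(\cI f(w)),\qquad r_0\le|w|\le1,\label{eq:Tpoint}\\
|\langle Tf,Tg\rangle-\langle f,g\rangle_\D|\lesssim\int_\D|g|\,\cI f\dA.\label{eq:Tbilinear}
\end{gather}
Furthermore, for $f,p\in\Pol_N$,
\begin{equation}\label{eq:TL1}
[Tf]\lesssim n^{-1/2}\M_0[|f|],\qquad[p]\lesssim\|p\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $G_k$ be the polynomial part of $\phi'\phi^k$. By Cauchy's formula, $(\psi(\zeta)-z)^{-1}=\sum_{k\ge0}G_k(z)\zeta^{-k-1}$. Differentiation in $\zeta$ shows that the fraction in the definition of $T$ equals $\sum(k+1)G_k(z)\bar v^k$. Hence $Tf=\sum\tilde f_kG_k$, where $\tilde f=\sum\tilde f_kw^k$ is the Bergman projection of $f(v)S(v^*)$.

The map $f\mapsto\tilde f$ is the adjoint of multiplication by $\overline{S(v^*)}$, which is an invertible element of $H^\infty(\D)$. It is therefore invertible on $A^2(\D)$ and preserves $\Pol_N$. This proves bijectivity.

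Let $Q'=Tf$. Since $\psi'\,G_k\circ\psi=w^k+\cO(1/w)$ at infinity, the Fourier coefficient of $Q\circ\psi$ of index $k+1$ is $\tilde f_k/(k+1)$. The trace inequality on the annulus gives
\[
\|f\|^2_\D\lesssim\sum_k\frac{|\tilde f_k|^2}{k+1}\le|Q\circ\psi|^2_{H^{1/2}(\T)}\lesssim\int_{r_0<|w|<1}|\nabla(Q\circ\Psi)|^2\dA\lesssim\|Tf\|^2.
\]

Next let $r_0\le|w|<1$ and $|v|\ge\frac12$. Both $v^*$ and $w$ lie within $2|v^*-w|$ of $\hat w$. Thus
\[
\psi(v^*)-\Psi(w)=\psi'(\hat w)(v^*-w)+\cO(|v^*-w|^{1+\beta}),
\]
and the modulus of the left side is comparable to $|v^*-w|$. Also $(S\psi')(v^*)=(S\psi')(\hat w)+\cO(|v^*-w|^\beta)$. As $v^*-w=v^*(1-w\bar v)$, the kernel of $T$ at $z=\Psi(w)$ is
\[
\frac{S(\hat w)}{\psi'(\hat w)}\frac1{(1-w\bar v)^2}+\cO(|1-w\bar v|^{\beta-2}).
\]
For $|v|<\frac12$ this holds because all terms are bounded. We obtain \eqref{eq:Tpoint}, the case $|w|=1$ following by continuity.

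On the part of $\sD$ outside the collar, $|Tf|\lesssim\int_\D|f|\dA\lesssim\inf\cI f$. On the collar we substitute $z=\Psi(w)$ and use \eqref{eq:Tpoint} together with
\[
|S(\hat w)/\psi'(\hat w)|^2\,\omega(\Psi(w))\,\mathrm{Jac}\,\Psi(w)=1+\cO((1-|w|)^\beta).
\]
The sub-mean value property gives $(1-|w|)^\beta|f(w)|\lesssim\cI f(w)$. Therefore the left side of \eqref{eq:Tbilinear} is at most a constant times
\[
\int_\D\bigl(|g|\,\cI f+|f|\,\cI g+\cI f\,\cI g\bigr)\dA.
\]
The kernel of $\cI$ is symmetric, and its integrals in either variable are uniformly bounded. The inequality $|1-w\bar v|\le|1-w\bar u|+|1-u\bar v|$ then shows that $\cI(\cI f)\lesssim\cI f$, and \eqref{eq:Tbilinear} follows.

Finally, \eqref{eq:FR} and the monotonicity of integral means give
\begin{equation}\label{eq:IL1}
\M_0[\cI f]\lesssim\int_\D|f|(1-|v|)^{\beta-1}\dA(v)\lesssim\M_0[|f|].
\end{equation}
With \eqref{eq:Tpoint}, this yields the first part of \eqref{eq:TL1}. The second follows by writing $p=Tf$ and using $\M_0[|f|]\le\sqrt n\,\|f\|_\D$.
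\end{proof}

\subsection{An Approximate Reproducing Formula}
For $|u|\le1$, let
\[
E_u(w)=\sum_{k=0}^N(k+1)(w\bar u)^k,\qquad d=d(u)=\max\{1-|u|,1/N\}.
\]
Then $\langle f,E_u\rangle_\D=f(u)$ for $f\in\Pol_N$. We have
\[
\sum_{k=0}^N(k+1)x^k=\frac{1-x^n}{(1-x)^2}-\frac{nx^n}{1-x}.
\]
The mean modulus of this function on $|x|=1-y$ is $\cO(y^{-1}\log(2/y))$ for $y\ge1/N$. For smaller $y$ it is $\cO(N\log N)$, since the function is $\cO(\min\{N^2,N/|1-x|\})$. Hence the mean of $|E_u|$ on $|w|=1-y$ is $\cO((y+d)^{-1}\log(2/d))$, and
\begin{equation}\label{eq:E}
\M_0[|E_u|]\lesssim\frac{\log(2/d)}d,\qquad\int_\D\frac{|E_u(w)|}{(1-|w|)^\lambda}\dA(w)\lesssim\frac{\log(2/d)}{d^\lambda}\quad(0<\lambda<1).
\end{equation}

\begin{proposition}\label{prop:reproducing}
Suppose that $q\in\Pol_N$ satisfies $|\langle p,q\rangle|\le[p]$ for all $p\in\Pol_N$. Then
\[
\psi'(u)\,q(\psi(u))=S(u)\langle q,TE_u\rangle+\cO(N^{1/2-\beta/2}),\qquad u\in\T.
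\]
\end{proposition}

\begin{proof}
Write $q=Tf$. Taking $p=q$ and using Lemma~\ref{lem:T}, we get $\|f\|_\D\lesssim\|q\|\lesssim1$. Let $X=\sup_\D(1-|v|)^{1/2}|f(v)|$. By \eqref{eq:FR}, $\cI f(w)\lesssim X(1-|w|)^{\beta-1/2}$. Thus \eqref{eq:Tbilinear} and \eqref{eq:E} give
\begin{equation}\label{eq:fu}
|f(u)-\langle q,TE_u\rangle|\lesssim Xd^{\beta-1/2}\log(2/d),\qquad|u|\le1.
\end{equation}
The hypothesis gives $|\langle q,TE_u\rangle|\le[TE_u]\lesssim d^{-1/2}\log N$. Consequently,
\[
d^{1/2}|f(u)|\le C\log N+CXd^\beta\log(2/d).
\]
Choose $d_0>0$, independent of $N$, such that the last term is at most $X/2$ for $d\le d_0$. For $d>d_0$ we have $|f(u)|\lesssim\|f\|_\D\lesssim1$. It follows that $X\lesssim\log N$, and then that $|f(u)|\lesssim d^{-1/2}\log N$ on $\overline\D$. For $u\in\T$, this and \eqref{eq:FR} imply
\[
\cI f(u)\lesssim\log N\int_0^1\max\{y,1/N\}^{-1/2}y^{\beta-1}\dd y\lesssim N^{1/2-\beta}\log N.
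\]
Now combine \eqref{eq:Tpoint} with \eqref{eq:fu} for $d=1/N$.
\end{proof}

\section{Model Functions and Quasi-Orthogonality}\label{sec:models}

\subsection{Faber Polynomials and the Boundary Term}
For $p\in\Pol_N$, put
\[
g_p(w)=n^{-1/2}w^{-N}\psi_N'(w)\,p(\psi_N(w)).
\]
This function is holomorphic for $w\ne0$, including at infinity. Lemma~\ref{lem:conformal} gives
\begin{equation}\label{eq:transfer}
n^{-1/2}w^{-N}\psi'(w)\,p(\psi(w))=e^{nh}(1+Dh)\,g_p(we^h),\qquad|w|\ge1.
\end{equation}
For $\zeta\in\T$, let $g_p^*(\zeta)$ be the supremum of $|g_p|+|g_p'|/N$ over the disk $|w-\zeta|\le1/(4N)$. Let $\Gamma_t$ be the image of the circle $|w|=e^{-t}$ under $\psi_N$.

\begin{lemma}\label{lem:L1}
For $p\in\Pol_N$ and $-1/N\le t\le\delta_N$,
\[
\M_t[|g_p|]\lesssim e^{Nt}[p],\qquad\M_0[g_p^*]\lesssim[p],\qquad\int_\sD|p|\dA\lesssim\sqrt n\,[p].
\]
\end{lemma}

\begin{proof}
We use Carleson's embedding theorem \cite[Ch.~II]{Gar}: if a measure $\mu$ on $\overline\D$ gives mass $\cO(r)$ to every disk of radius $r$, then $\int|f|\dd\mu\lesssim\M_0[|f|]$ for $f$ in the disk algebra. After a bi-Lipschitz conformal change of variables, it gives the third estimate.

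By Lemma~\ref{lem:conformal}, arc length on $\Gamma_t$ satisfies the same growth condition, uniformly. The theorem therefore bounds the integral of $|p|$ over $\Gamma_t\cap\overline\sD$ by $C\sqrt n\,[p]$. On $\Gamma_t\setminus\overline\sD$ we have $|\phi|^N\lesssim1$, so the same bound follows by applying the theorem to $w^{-N}p\circ\psi$ in the exterior disk. This proves the first estimate. The second follows from the first, because $g_p^*(\zeta)\lesssim N^2\int_{|w-\zeta|<1/(2N)}|g_p|\dA$.
\end{proof}

An \emph{amplitude} is a function $a$, holomorphic on $\{t<3\delta_N\}\cup\{\infty\}$, for which $\|a\|_*=\sup|a|e^{-Lt_+}$ is finite. If $a$ is a polynomial in $1/w$ of degree at most $L$, then $\|a\|_*=\|a\|_{L^\infty(\T)}$. We define the model function
\[
F[a]=\sqrt n\,\phi_N'\phi_N^N\,a\circ\phi_N,
\]
and denote its polynomial part at infinity by $B[a]\in\Pol_N$.

\begin{lemma}\label{lem:faber}
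If $\|a\|_*\le1$, then each of the following is $\cO(N^{-s-2\sigma-1})$: the difference $F[a]-B[a]$ on and outside $\Gamma_{\delta_N}$, the polynomial $B[a]$ inside $\Gamma_{\delta_N}$, and the difference $g_{B[a]}-a$ on $\{t\le\delta_N\}$.
\end{lemma}

\begin{proof}
Up to sign, $F[a]-B[a]$ is the Cauchy integral of $F[a]$ over $\Gamma_{2\delta_N}$. This curve has distance $\gtrsim1/N$ from $\Gamma_{\delta_N}$, and on it $|F[a]|\lesssim N^{1/2-3A/2}$, since $\eta\le\frac14$. So the first quantity is $\cO(N^{3/2-3A/2})$, and the third is $\cO(N^{1-A/2})$. On $\Gamma_{\delta_N}$ we have $|F[a]|\lesssim N^{1/2-3A/4}$, so the maximum principle bounds the second. The choice of $A$ completes the proof.
\end{proof}

Define
\[
\cQ_N(g,a)=2n\int_0^{\delta_N}e^{-2nt}\,\M_t[g\bar aW_N]\dd t.
\]
This form corresponds to the smoothed domain bounded by $\Gamma_0$. The next proposition accounts for the difference between that domain and $\sD$.

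\begin{proposition}\label{prop:master}
If $\|a\|_*\le1$ and $p\in\Pol_N$, then
\[
\langle p,B[a]\rangle=\cQ_N(g_p,a)+2n\,\M_0[(\Re h)\,g_p\bar aW_N]+\cO\bigl((N^{-s}+N^{-2\sigma})[p]\bigr).
\]
In particular, $\|B[a]\|\lesssim\|a\|_*$ for every amplitude.
\end{proposition}

\begin{proof}
The curve $\phi_N(\partial\sD)$ passes through $t=-\Re h(e^{i\theta})$ at the angle $\theta+\Im h(e^{i\theta})$. By \eqref{eq:h}, it is a graph $t=t_N(\theta)$ with
\[
t_N(\theta)=-\Re h(e^{i\theta})+\cO(N^{-1-2\sigma}).
\]
Lemmas~\ref{lem:L1} and~\ref{lem:faber} allow us to discard the interior of $\Gamma_{\delta_N}$ and to replace $B[a]$ by $F[a]$ on the rest of $\sD$. By Lemma~\ref{lem:L1} and \eqref{eq:omega}, replacing $\omega$ by $\omega_N$ then costs $\cO(N^{-s}[p])$. After the substitution $z=\psi_N(w)$, we are left with
\[
\frac{2n}{2\pi}\int_0^{2\pi}\int_{t_N(\theta)}^{\delta_N}e^{-2nt}(g_p\bar aW_N)(e^{-t+i\theta})\dd t\dd\theta.
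\]
The integral from $0$ to $\delta_N$ gives $\cQ_N(g_p,a)$. Between $t_N(\theta)$ and $0$, the $t$-derivative of the integrand is $\cO(Ng_p^*(e^{i\theta}))$, by Cauchy's estimate for $a$ and Lemma~\ref{lem:weight}. The integral from $t_N(\theta)$ to $0$ is therefore the value at $e^{i\theta}$ of
\[
(\Re h)\,g_p\bar aW_N+\cO(N^{-1-2\sigma}g_p^*).
\]
Lemma~\ref{lem:L1} now yields the formula. It also shows that the whole right side is $\cO([p])$. Taking $p=B[a]$ and using \eqref{eq:TL1} gives the norm bound.
\end{proof}

\subsection{The Riemann--Hilbert Hierarchy}
Let $\xi\in\D^e\cup\{\infty\}$. All estimates below are uniform for $\xi$ in compact subsets of this domain. The Szeg\H{o} kernel $e_\xi(w)=(1-1/(w\bar\xi))^{-1}$ satisfies $\M_0[g\overline{e_\xi}]=g(\xi)$ for bounded holomorphic $g$ on $\D^e$. Put $Z_0=0$ and $b_0=\overline{S(\xi)}\,Se_\xi$. For $1\le j\le J$, define recursively on $\T$
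\[
Z_j=\sum_{k=1}^j(-1)^kD^{k-1}(b_{j-k}\,DW),\qquad b_j=-S\,\bP[\bar SZ_j].
\]
By induction, $Z_j\in\Lambda^{\tau-j}$ and $b_j\in\Lambda_-^{\tau-j}$. Since $|S|^2W=1$, we have $Wb_0=\overline{S(\xi)}e_\xi/\bar S$, and $Wb_j+Z_j=(\mathrm{Id}-\bP)[\bar SZ_j]/\bar S$ for $j\ge1$. Hence, for $g$ as above,
\begin{equation}\label{eq:hierarchy}
\M_0\bigl[g\,\overline{(Wb_j+Z_j)}\bigr]=\begin{cases}g(\xi),&j=0,\\0,&1\le j\le J.\end{cases}
\end{equation}

Let $a_j^\xi=b_j+Db_{j-1}\in\Lambda_-^{\tau-j}$, where $b_{-1}=0$. Using the truncations \eqref{eq:trunc}, we set
\[
b=\sum_{j=0}^Jn^{-j}b_{j,N},\qquad a^\xi=b+\frac{Db}n,\qquad\tilde a^\xi=\sum_{j=0}^Jn^{-j}a^\xi_{j,N}.
\]
By \eqref{eq:jackson}, these amplitudes have bounded norms and
\begin{equation}\label{eq:atilde}
\|a^\xi-\tilde a^\xi\|_*=n^{-J-1}\|Db_{J,N}\|_*\lesssim N^{-\tau}\log N.
\end{equation}

\begin{proposition}\label{prop:hierarchy}
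For $p\in\Pol_N$, we have $\cQ_N(g_p,a^\xi)=g_p(\xi)+\cO(N^{-\tau}[p])$.
\end{proposition}

\begin{proof}
Let $Y=bW_N+\sum_{k=1}^K(-n)^{-k}D^{k-1}(b\,DW_N)$. Applying $1+D/n$ makes the sum telescope, and we find
\[
a^\xi W_N=Y+\frac{DY}n+V,\qquad V=(-n)^{-K-1}D^K(b\,DW_N).
\]
Since $\bar Dg_p=0$, identity \eqref{eq:means} gives
\[
\tfrac{\mathrm d}{\mathrm dt}\bigl(e^{-2nt}\M_t[g_p\bar Y]\bigr)=-2ne^{-2nt}\,\M_t\bigl[g_p\overline{(Y+DY/n)}\bigr].
\]
Therefore
\begin{equation}\label{eq:stokes}
\cQ_N(g_p,a^\xi)=\M_0[g_p\bar Y]-e^{-2n\delta_N}\M_{\delta_N}[g_p\bar Y]+2n\int_0^{\delta_N}e^{-2nt}\M_t[g_p\bar V]\dd t.
\end{equation}

Both $Y$ and $V$ are linear combinations of terms
\[
n^{-(j+i+l)}\,D^ib_{j,N}\,D^lW_N,\qquad j\le J,\quad i+l\le K+1,
\]
in which $l\ge1$ unless $i=l=0$. Call $j+i+l$ the order of the term. By \eqref{eq:jackson}, Lemma~\ref{lem:weight} and \eqref{eq:eta}, every term is $\cO(e^{Nt/2})$ for $0\le t\le\delta_N$. A term of order at least $\tau$ is $\cO(N^{-\tau}e^{Nt/2})$. Here the logarithm that occurs for $i+j=\tau$ is absorbed by the spare factor $N^{-l+(l-\tau)_+}$, because $l\ge1$ in that case. All terms of $V$ have order greater than $\tau$. By Lemma~\ref{lem:L1}, the last two summands of \eqref{eq:stokes} are thus $\cO(N^{-\tau}[p])$.

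In a term of order less than $\tau$, replacing $b_{j,N}$ and $W_N$ by $b_j$ and $W$ costs $\cO(N^{-\tau})$ on $\T$. Hence $Y=\sum_{j=0}^Jn^{-j}(Wb_j+Z_j)+\cO(N^{-\tau})$ on $\T$, and \eqref{eq:hierarchy} finishes the proof.
\end{proof}

Define $\kk_\xi\in\Pol_N$ by $\langle p,\kk_\xi\rangle=g_p(\xi)$ for all $p\in\Pol_N$, and put $q_\xi=B[a^\xi]-\kk_\xi$. Propositions~\ref{prop:master} and~\ref{prop:hierarchy} give
\begin{equation}\label{eq:defect}
\langle p,q_\xi\rangle=2n\,\M_0[(\Re h)\,g_p\overline{a^\xi}W_N]+\cO\bigl((N^{-\tau}+N^{-2\sigma})[p]\bigr).
\end{equation}
By \eqref{eq:h} and Lemma~\ref{lem:L1}, it follows that
\begin{equation}\label{eq:quasi}
|\langle p,q_\xi\rangle|\lesssim N^{-\gamma}[p],\qquad p\in\Pol_N.
\end{equation}
In particular, $\|q_\xi\|\lesssim N^{-\gamma}$ by \eqref{eq:TL1}. Using \eqref{eq:atilde}, Proposition~\ref{prop:master} and $2\tau>s$, we conclude that
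\begin{equation}\label{eq:L2}
\|B[\tilde a^\xi]-\kk_\xi\|\lesssim N^{-\gamma}+N^{-\tau}\log N\lesssim N^{-\rho/2}.
\end{equation}

\subsection{Doubling of Regularity}
The hierarchy stops at order $\tau$, which may be smaller than $s$. Nevertheless, the form $\cQ_N$ can be expanded to order $s$.

\begin{lemma}\label{lem:doubling}
Let $0\le i,j\le J$, $f\in\Lambda_-^{\tau-i}$, $g\in\Lambda_-^{\tau-j}$ and $r=s-i-j$. There are constants $C_k$ such that
\[
\cQ_N(f_N,g_N)=\sum_{0\le k<r}C_k(2n)^{-k}+\cO(N^{-r}).
\]
The $C_k$ and the implied constant are bounded in terms of the norms of $f$ and $g$.
\end{lemma}

\begin{proof}
The left side is bounded, so we may assume $r>0$. Fix $\tau'$ with $\max\{J,s/2\}<\tau'<\tau$; it is not an integer. Put $m_N(t)=\M_t[f_N\overline{g_N}W_N]$.

\emph{Step 1: high derivatives.} We claim that
\begin{equation}\label{eq:m1}
|m_N^{(2K)}(t)|\lesssim N^{2K-r}e^{Nt_+/2},\qquad-1/N\le t\le\delta_N.
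\end{equation}
By \eqref{eq:means}, $m_N^{(2K)}(t)=4^K\M_t[D^K\bar D^K(f_N\overline{g_N}W_N)]$. The integrand is a linear combination of terms $(\partial^\mu\bar\partial^{\mu'}\omega_N)(\psi_N)\,X\overline{X'}$. Here
\[
X=D^{k_0}f_N\,D^{k_1}\psi_N\cdots D^{k_\mu}\psi_N,\qquad k_0+\dots+k_\mu=K,\quad k_1,\dots,k_\mu\ge1,
\]
and $X'$ has the same form with $g,\mu'$ in place of $f,\mu$. The exponential factors from \eqref{eq:jackson} have product at most $e^{Nt_+/2}$, by \eqref{eq:eta}. Apart from these factors, $X$ is both $\cO(N^{K-\mu})$ and $\cO(N^{K+i-\tau'})$, and similarly for $X'$. If $\mu+\mu'>s$, the first bounds and \eqref{eq:omega} give $\cO(N^{2K-s})$. Otherwise the second bounds give $\cO(N^{2K+i+j-2\tau'})$. Both are $\cO(N^{2K-r})$.

\emph{Step 2: convergence outside the disk.} We claim that
\begin{equation}\label{eq:m2}
m_N(t)=\M_t[f\bar gW]+\cO(N^{-r}),\qquad-1/N\le t\le0.
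\end{equation}
If $s\le1$, then $W_N=W+\cO(N^{-s})$ on these circles. If $s>1$, then Taylor's formula and $\sigma'\min\{s,2\}\ge s$ give
\[
W_N=W+2\Re\bigl((\partial\omega)(\psi)(\psi_N-\psi)\bigr)+\cO(N^{-s}).
\]
The function $\psi_N-\psi$ is $\cO(N^{-\sigma'})$ and has only high frequencies. The product $f_N\overline{g_N}\,(\nabla\omega)(\psi)$ is bounded in $\Lambda^{r'}$ on each circle, where $r'=\min\{\tau'-i,\tau'-j,s-1\}$. By \eqref{eq:highfreq}, the linear term contributes $\cO(N^{-\sigma'-r'})=\cO(N^{-r})$ to the mean. So in both cases we may replace $W_N$ by $W$.

Next, \eqref{eq:highfreq} shows that the means of $(f_N-f)\overline{g_N}W$ and of $f\,\overline{(g_N-g)}\,W$ are $\cO(N^{i+j-2\tau'})$. This proves \eqref{eq:m2}.

\emph{Step 3: the derivatives at zero.} Let $N\le N'\le2N$. On $[-1/(2N),0]$, the function $m_N-m_{N'}$ is $\cO(N^{-r})$ and its derivative of order $2K$ is $\cO(N^{2K-r})$. The interpolation inequality for derivatives on this interval gives
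\[
|m_N^{(k)}(0)-m_{N'}^{(k)}(0)|\lesssim N^{k-r},\qquad0\le k<2K.
\]
Summing over dyadic scales, we obtain constants $C_k$ with
\begin{equation}\label{eq:m3}
m_N^{(k)}(0)=C_k+\cO(N^{k-r})\quad(k<r),\qquad m_N^{(k)}(0)=\cO(N^{k-r})\quad(r<k<2K).
\end{equation}

If $s$ is an integer, we also need $m_N^{(r)}(0)=\cO(1)$. Suppose first that $s\ge2$. Then $2J\ge s$, since either $\tau=s$ or $\tau=\sigma'>(s+1)/2$. We can therefore write $r=k'+k''$ with $0\le k'\le J-i$ and $0\le k''\le J-j$. In
\[
m_N^{(r)}(0)=(-2)^r\M_0[D^{k'}\bar D^{k''}(f_N\overline{g_N}W_N)],
\]
every factor produced by the chain rule is bounded, by \eqref{eq:jackson} and \eqref{eq:omega}. If $s=1$, then $i=j=0$ and $DW_N$ is bounded. The remaining term $\M_0[(Df_N)\overline{g_N}W_N]$ is bounded because $f_N$ and $\overline{g_N}W_N$ are bounded in $\Lambda^{\tau'}\subset H^{1/2}(\T)$.

\emph{Step 4: integration.} By \eqref{eq:m1}, for $0\le t\le\delta_N$,
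\[
m_N(t)=\sum_{k<2K}m_N^{(k)}(0)\frac{t^k}{k!}+\cO\bigl(N^{-r}(Nt)^{2K}e^{Nt/2}\bigr).
\]
Integrate against $2ne^{-2nt}\dd t$. The monomial $t^k/k!$ gives $(2n)^{-k}(1+\cO(N^{-A}))$, so Step 3 yields the lemma.
\end{proof}

\section{Strong Asymptotics and Their Sharpness}\label{sec:proofs}

The value $g_p(\infty)$ is a fixed positive multiple of the coefficient of $z^N$ in $p$. Hence $\kk_\infty=c_NP_N$ with $c_N=g_{P_N}(\infty)>0$. Putting
\[
U_N(w)=n^{-1/2}w^{-N}\psi'(w)\,\kk_\infty(\psi(w)),
\]
we have $U_N(\infty)=c_N^2$, and so
\begin{equation}\label{eq:PU}
P_N=\sqrt n\,\phi'\phi^N\,\frac{U_N\circ\phi}{\sqrt{U_N(\infty)}}.
\end{equation}
It remains to expand $U_N$. We abbreviate $a=a^\infty$ and $a_j=a_j^\infty$, so that $a_0=S(\infty)S$.

\subsection{Asymptotics up to the Boundary}
Let
\[
h^\flat(w)=\sum_{l\le N}\Bigl(1-\frac ln\Bigr)h_lw^{-l},\qquad H_N=nh+Dh-nh^\flat=\sum_{l>n}(n-l)h_lw^{-l}.
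\]
As $h^\flat$ is a Fej\'er mean of $h$, we have $\|h^\flat\|_\infty\le\|h\|_\infty$. Therefore \eqref{eq:h} gives $H_N=\cO(N^{-\sigma})$ on $|w|\ge1$.

\begin{proposition}\label{prop:boundary}
Let $\eps_N'=N^{-\tau}\log N+N^{-\sigma-\beta/2}$. Uniformly for $|w|\ge1$,
\[
U_N=\sum_{j=0}^Jn^{-j}a_j+a_0H_N+\cO(\eps_N').
\]
\end{proposition}

\begin{proof}
By the maximum principle, it suffices to work on $\T$. We treat the two parts of $\kk_\infty=B[a]-q_\infty$ separately.

From \eqref{eq:jackson} and \eqref{eq:atilde} we get $a=\sum n^{-j}a_j+\cO(N^{-\tau}\log N)$ and $a=a_{0,N}+\cO(N^{-\beta})$ on $\T$. Bernstein's inequality then gives $|Da|\lesssim N^{1-\beta}$ for $|t|\le1/N$, so that $a(we^h)=a(w)+\cO(N^{-\sigma-\beta})$. By \eqref{eq:transfer} and Lemma~\ref{lem:faber},
\begin{equation}\label{eq:Bpart}
n^{-1/2}w^{-N}\psi'\,B[a]\circ\psi=\sum_{j=0}^Jn^{-j}a_j+a_0(nh+Dh)+\cO(\eps_N').
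\end{equation}

Now fix $u\in\T$ and let $p=TE_u$. Note that $N^{-\gamma-\beta/2}\lesssim\eps_N'$. Hence \eqref{eq:quasi} and Proposition~\ref{prop:reproducing} give
\begin{equation}\label{eq:qpart}
\psi'(u)\,q_\infty(\psi(u))=S(u)\overline{\langle p,q_\infty\rangle}+\cO(\sqrt N\eps_N').
\end{equation}
We evaluate the inner product by \eqref{eq:defect}. By \eqref{eq:TL1} and \eqref{eq:E}, $[p]\lesssim\sqrt N\log N$, so the error in \eqref{eq:defect} is $\cO(\sqrt N\eps_N')$. For the main term, \eqref{eq:transfer} and \eqref{eq:Tpoint} show that on $\T$
\[
g_p=n^{-1/2}w^{-N}SE_u+\cO\bigl(N^{-1/2}\cI E_u+N^{-\sigma}g_p^*\bigr).
\]
By \eqref{eq:IL1}, \eqref{eq:E} and Lemma~\ref{lem:L1}, this error has $L^1(\T)$ norm $\cO(N^{1/2-\beta}\log N)$. Moreover, $S\bar aW_N=S(\infty)+\cO(N^{-\beta})$ and $n|h|\lesssim N^{-\sigma}$. Therefore
\[
\langle p,q_\infty\rangle=S(\infty)\sqrt n\,\M_0[(h+\bar h)w^{-N}E_u]+\cO(\sqrt N\eps_N').
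\]
Since $w^{-N}E_u=\sum_{l=0}^N(n-l)\bar u^{N-l}w^{-l}$, the term $h$ contributes nothing to this mean, and $\bar h$ contributes $n\,\overline{u^Nh^\flat(u)}$. Thus \eqref{eq:qpart} becomes
\[
n^{-1/2}u^{-N}\psi'(u)\,q_\infty(\psi(u))=a_0(u)\,nh^\flat(u)+\cO(\eps_N').
\]
Subtracting this from \eqref{eq:Bpart} proves the proposition.
\end{proof}

\subsection{Proofs of the Expansions}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:boundary} and \eqref{eq:params},
\[
U_N=\sum_{j<\gamma}n^{-j}a_j+\cO(\eps_N),\qquad|w|\ge1.
\]
The function $a_0=S(\infty)S$ is bounded away from zero. We may thus take the logarithm of $U_N/\sqrt{U_N(\infty)}$ and expand it in powers of $1/N$. The constant term is $\nu_0=\log S$. For $1\le j<\gamma$, the coefficient $\nu_j$ is a polynomial in $a_1/a_0,\dots,a_j/a_0$, and so it belongs to $\Lambda_-^{\tau-j}\subset\Lambda_-^{\gamma-j}$. In view of \eqref{eq:PU}, this proves \eqref{eq:A1}.

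For \eqref{eq:A2}, write $B_\xi=B[\tilde a^\xi]$. We use the identity
\[
\langle\kk_\infty,\kk_\xi\rangle=\langle B_\infty,\kk_\xi\rangle+\langle\kk_\infty,B_\xi\rangle-\langle B_\infty,B_\xi\rangle+\langle\kk_\infty-B_\infty,\kk_\xi-B_\xi\rangle.
\]
The left side is $g_{\kk_\infty}(\xi)$, and the last term is $\cO(N^{-\rho})$ by \eqref{eq:L2}. The first two terms on the right are $g_{B_\infty}(\xi)$ and $\overline{g_{B_\xi}(\infty)}$. By Proposition~\ref{prop:master} and Lemma~\ref{lem:faber},
\[
\langle B_\infty,B_\xi\rangle=\cQ_N(\tilde a^\infty,\tilde a^\xi)+2n\,\M_0[(\Re h)\,\tilde a^\infty\overline{\tilde a^\xi}W_N]+\cO(N^{-\rho}).
\]
On $\T$ we have $\tilde a^\infty\overline{\tilde a^\xi}W_N=\sum_{i,j\le J}n^{-i-j}a_i\overline{a_j^\xi}W+\cO(N^{-\tau})$, where $a_i\overline{a_j^\xi}W\in\Lambda^{\tau-\max\{i,j\}}$. Hence \eqref{eq:highfreq} shows that the term containing $h$ is $\cO(N^{-\sigma-\tau})=\cO(N^{-\rho})$. We arrive at
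\begin{equation}\label{eq:variational}
g_{\kk_\infty}(\xi)=\tilde a^\infty(\xi)+\overline{\tilde a^\xi(\infty)}-\cQ_N(\tilde a^\infty,\tilde a^\xi)+\cO(N^{-\rho}).
\end{equation}

On compact subsets of $\D^e\cup\{\infty\}$, the functions $h$ and $a_{j,N}-a_j$ are exponentially small, and truncation does not change values at infinity. Apply Lemma~\ref{lem:doubling} to each term $n^{-i-j}\cQ_N(a_{i,N},a^\xi_{j,N})$ of \eqref{eq:variational}, and then use \eqref{eq:transfer}. This gives
\[
U_N(\xi)=\sum_{j<\rho}n^{-j}u_j(\xi)+\cO(N^{-\rho})
\]
locally uniformly, with coefficients $u_j$ independent of $N$. Since $U_N$ is holomorphic, so are the $u_j$, by induction on $j$. By uniqueness of asymptotic expansions, $u_j=a_j$ for $j<\gamma$. Taking logarithms as before yields \eqref{eq:A2}. Finally, $\log c_N=\sum_{j<\rho}N^{-j}\nu_j(\infty)+\cO(N^{-\rho})$ is real, so every $\nu_j(\infty)$ is real.
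\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} and Corollary~\ref{cor:C}]
Let $\mathcal E=\exp(\sum_{j<\gamma}N^{-j}\nu_{j,N})$. The exponent is uniformly bounded for $t\le3\delta_N$: use \eqref{eq:inside} for $j=0$, and \eqref{eq:jackson} with \eqref{eq:eta} for $j\ge1$. Thus $\mathcal E$ is an amplitude with $|\mathcal E|\asymp1$. By \eqref{eq:jackson}, \eqref{eq:h} and Cauchy's estimate, on $\T$ we have
\[
n^{-1/2}w^{-N}\psi'\,F[\mathcal E]\circ\psi=e^{nh}(1+Dh)\,\mathcal E(we^h)=\exp\Bigl(\sum_{j<\gamma}N^{-j}\nu_j\Bigr)+\cO(N^{-\gamma}).
\]
So \eqref{eq:A1} gives $P_N/F[\mathcal E]=1+\cO(\eps_N)$ on $\partial\sD$, and hence on $\sD^c$ by the maximum principle.

By Lemma~\ref{lem:faber}, the polynomial $P_N-B[\mathcal E]$ is $\cO(\sqrt N\eps_N)$ on $\partial\sD$, and hence on $\sD$. The same lemma then gives $P_N-F[\mathcal E]=\cO(\sqrt N\eps_N)$ on the part of $\sD$ outside $\Gamma_{\delta_N}$. For $z\in\sD\cap\Omega_{N,R}$, integrate the bound for $\phi_N'$ from Lemma~\ref{lem:conformal} along a shortest segment from $\partial\sD$ to $z$. This yields
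\[
|\phi_N(z)|\ge1-R\log N/N-\cO(1/N).
\]
Since $R<A$, the same estimate shows that the segment never reaches $\Gamma_{\delta_N}$. Therefore $|F[\mathcal E](z)|\gtrsim N^{1/2-R}$, which proves Theorem~\ref{thm:B}.

If $R<\gamma$, then $N^R\eps_N\to0$, so $P_N$ has no zeros in $\Omega_{N,R}$ for large $N$. Letting $R$ increase to $\gamma$ proves Corollary~\ref{cor:C}.
\end{proof}

\subsection{Sharpness with Respect to the Weight}

\begin{proof}[Proof of Theorem~\ref{thm:D}\textup{(a)}]
We have $|\nabla^k(\omega-1)|\lesssim(1-|z|)^{s-k}$ in $\D$ for every $k$. Extending $\omega$ by $1$ therefore gives a $\cC^s$ function on $\mathbb C$, and (H) holds for every $\sigma$. We apply the preceding results with $\sigma=s$. Here $\psi(w)=w$, $h=0$, $W=S=a=1$, and $T$ is the identity. In particular, all $\nu_j$ vanish and $q_\infty=\sqrt n\,z^N-\kk_\infty$.

By \eqref{eq:quasi} and Proposition~\ref{prop:reproducing}, $q_\infty(z)=\langle q_\infty,E_z\rangle+\cO(N^{1/2-s-\beta/2})$ on $\T$. This extends to $\overline\D$ by the maximum principle. Since $\langle\kk_\infty,E_z\rangle=\sqrt n\,z^N$, we have
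\[
\langle q_\infty,E_z\rangle=\sqrt n\int_\D(\omega(v)-1)\,v^N\overline{E_z(v)}\dA(v).
\]
Insert the series $\arg(1-v)=\sum_{l\ge1}(\bar v^l-v^l)/(2il)$, and put
\[
\lambda_N=\int_\D(1-|v|^2)^s|v|^{2N}\dA(v)\asymp N^{-s-1}.
\]
We obtain, uniformly for $|z|\le1$,
\begin{equation}\label{eq:disk}
z^NU_N(z)=(1-2n\lambda_N)z^N-\frac{\lambda_N}{2i}\sum_{l=1}^N\frac{n-l}l\,z^{N-l}+\cO(N^{-s-\beta/2}).
\end{equation}
Comparing coefficients of $z^N$ gives $1-c_N^2\asymp N^{-s}$. As $1+\cR_N=U_N/c_N$, we get $|\cR_N(\infty)|\asymp N^{-s}$. At $z=1$ the sum in \eqref{eq:disk} is asymptotic to $N\log N$, so $|\cR_N(1)|\asymp N^{-s}\log N$.

For the zeros, by Corollary~\ref{cor:C} it suffices to rule out that $Nd_N/\log N\ge c>s$ along a subsequence. Along such a subsequence, the functions
\[
V_N(x)=\frac{\log|U_N(e^{-x\log N/N})|}{\log N}
\]
would be harmonic in $\Re x<c$. They are bounded above by $c+1$ there, and they tend to zero for $\Re x<0$. By Harnack's inequality they form a normal family, and by the identity theorem every limit is zero. Now take a real $x\in(s,c)$ and $z=e^{-x\log N/N}$. The sum in \eqref{eq:disk} is at least
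\[
N^{-1}\sum_{k<N}(k+1)z^k\gtrsim N/\log^2N.
\]
Taking imaginary parts in \eqref{eq:disk} gives $|U_N(z)|\gtrsim N^{x-s}/\log^2N$. Hence $\liminf V_N(x)\ge x-s>0$, a contradiction.
\end{proof}

\subsection{Sharpness with Respect to the Boundary}

\begin{lemma}\label{lem:inverse}
Let $\omega\equiv1$ and let $\partial\sD$ be of class $\Lambda^{1+\sigma}$. Fix $\varphi\in C_c^\infty(\frac32,9)$ with $\varphi=1$ on $[2,8]$, and let $\Delta_N$ multiply the coefficient of $w^{-l}$ by $\varphi(l/n)$. Then
\[
\|\Delta_N\psi\|_{L^\infty(\T)}\lesssim N^{-1}\|\cR_N\|_{L^\infty(\partial\sD)}+N^{-1-\sigma-\min\{\sigma,1\}/8}.
\]
\end{lemma}

\begin{proof}
Take $s=2\sigma+\frac12$, so that $\tau\ge\sigma+\frac12$ and $\beta=\min\{\sigma,1\}/4$. We have $a_0=1$ and $a_j=0$ for $j\ge1$. Proposition~\ref{prop:boundary} and \eqref{eq:PU} give
\[
\cR_N\circ\psi=H_N+\cO(N^{-\sigma-\beta/2}).
\]
The function $n\Delta_Nh$ arises from $H_N$ through the smooth multiplier $\varphi(l/n)/(1-l/n)$, which is uniformly bounded on $L^\infty(\T)$. Hence $\|\Delta_Nh\|_\infty\lesssim\|H_N\|_\infty/N$.

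The convolution kernel of $\Delta_N$ is $\cO(N(1+N|\theta|)^{-2})$. Its commutator with multiplication by $w\psi'\in\Lambda^\beta$ therefore has norm $\cO(N^{-\beta})$ on $L^\infty(\T)$. Since $\Delta_N\psi_N=0$, we deduce from \eqref{eq:h} that
\[
\Delta_N\psi=\Delta_N(w\psi'h)+\cO(N^{-1-2\sigma})=w\psi'\Delta_Nh+\cO(N^{-1-\sigma-\beta}).
\]
Together these estimates prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}\textup{(b)}]
For $\omega\equiv1$ we have $\tilde a^\infty=W_N=1$, and so $\cQ_N(1,\tilde a^\xi)=\overline{\tilde a^\xi(\infty)}(1-e^{-2n\delta_N})$. Then \eqref{eq:variational} gives $U_N=1+\cO(N^{-\rho})$ locally uniformly, and all $\nu_j$ vanish. The upper bounds follow from Theorem~\ref{thm:A} with $s>2\sigma$.

For the lower bounds, let
\[
\psi(w)=w+c\sum_{k\ge0}2^{-k(1+\sigma)}w^{-2^k},\qquad c=\tfrac12(1-2^{-\sigma}).
\]
This lacunary series belongs to $\Lambda^{1+\sigma}$. For $|\zeta|,|w|\ge1$,
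\begin{equation}\label{eq:quotient}
\frac{\psi(\zeta)-\psi(w)}{\zeta-w}=1-c\sum_{k\ge0}2^{-k(1+\sigma)}\sum_{\substack{l,m\ge1\\l+m=2^k+1}}\zeta^{-l}w^{-m},
\end{equation}
which lies within $\frac12$ of $1$. So $\psi$ maps $\D^e$ conformally onto the exterior of a Jordan curve of class $\Lambda^{1+\sigma}$. Given $N$, choose $k$ with $2n\le2^k<4n$. The coefficient of $w^{-2^k}$ shows that $\|\Delta_N\psi\|_\infty\gtrsim N^{-1-\sigma}$. By Lemma~\ref{lem:inverse}, $\|\cR_N\|_{L^\infty(\partial\sD)}\gtrsim N^{-\sigma}$.

Write the logarithm of the left side of \eqref{eq:quotient} as $-\sum\alpha_{lm}\zeta^{-l}w^{-m}$. The Grunsky coefficients $\alpha_{lm}$ satisfy the known inequality
\[
(1+\cR_N(\infty))^{-2}\le n\|G_N\|^2=1-\sum_{m\ge1}nm|\alpha_{nm}|^2,
\]
where $G_N$ is the polynomial part of $\phi'\phi^N$; see \cite{Sty} and \cite[Sec.~1]{BS}. It follows from the minimality of the monic orthogonal polynomial and Green's formula. The series of $-\log(1-x)$ has positive coefficients, so \eqref{eq:quotient} gives $\alpha_{nm}\ge c\,2^{-k(1+\sigma)}$ for $m=2^k-N\ge n$. Therefore $\cR_N(\infty)\gtrsim N^{-2\sigma}$.
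\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}\textup{(c)}]
Sufficiency follows from Theorem~\ref{thm:A} and part (b). Conversely, assume that $\|\cR_N\|_{L^\infty(\partial\sD)}=\cO(N^{-\sigma})$. Lemma~\ref{lem:inverse}, applied with $\sigma_0$ in place of $\sigma$, gives
\[
\|\Delta_N\psi\|_\infty\lesssim N^{-1-\sigma_1},\qquad\sigma_1=\min\bigl\{\sigma,\ \sigma_0+\tfrac18\min\{\sigma_0,1\}\bigr\}.
\]
By the Littlewood--Paley characterization of the H\"older--Zygmund spaces, $\psi|_\T\in\Lambda^{1+\sigma_1}$. Thus $\partial\sD$ is of class $\Lambda^{1+\sigma_1}$. Repeating the argument, we reach $\sigma$ in finitely many steps.
\end{proof}

\end{document}
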